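# The Range of the Duality Theorem for Actions of Multiplier Hopf Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a regular multiplier Hopf algebra acting on an algebra $R$. Drabant, Van Daele and Zhang proved that $(R\#A)\#\hat A\cong R\otimes(A\#\hat A)$ when $A$ has integrals and $\hat A$ is its dual. The left hand side still makes sense without integrals if $\hat A$ is replaced by any right $A$-module algebra $B$, for instance by a multiplier Hopf algebra paired with $A$.

We determine all pairs $(A,B)$, with $B\neq0$ having local units, for which the duality holds for all actions. This happens if and only if $A$ has integrals and $B$ is the tensor product of $\hat A$ with an algebra on which $A$ acts trivially. The condition remains necessary if one only asks for a Morita equivalence, with no naturality, and only for primitive algebras $R$. For a non-degenerate pairing, the duality for one explicit algebra $R$ already implies that $A$ has integrals and that $B=\hat A$.

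## 1. Introduction

Suppose that a group $G$ acts on two algebras $R$ and $B$, and form the crossed product of $R\otimes B$ by the diagonal action. If $B$ is the algebra $K(G)$ of finitely supported functions, with $G$ acting by translation, the result is the algebra of finite $G\times G$ matrices over $R$. The action on $R$ has disappeared. This is the duality for group actions (see [C-M] and [Q]), the algebraic counterpart of Takesaki's theorem [T]. One may ask which other algebras $B$ have this effect, and what happens when $G$ is replaced by a quantum group.

Many sufficient conditions are known. For a finite-dimensional Hopf algebra $A$ with dual $B$, Blattner and Montgomery [B-M] and Van den Bergh [vdB] proved that
$$(R\#A)\#B\cong R\otimes(A\#B)\tag{1}$$
for every $A$-module algebra $R$. In infinite dimensions, (1) is obtained in [B-M] for locally finite actions under the so-called RL-condition. Koppinen [K] allowed $B$ to be a module subalgebra of the dual space of $A$; see also [A].

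Drabant, Van Daele and Zhang proved (1) for all actions when $A$ is an algebraic quantum group and $B=\hat A$ [D-VD-Z, Theorem 7.6]. For a general dual pair of multiplier Hopf algebras they stated it under an RL-condition, for actions that come from a coaction of $B$ [D-VD-Z, Theorem 7.8]. There are later versions for bornological quantum groups [V], weak Hopf algebras [N] and weak multiplier Hopf algebras [Z-W], [Z].

In this paper we strengthen the theorem of Drabant, Van Daele and Zhang to a necessary and sufficient condition. Let $A$ be any regular multiplier Hopf algebra and $B$ any non-zero right $A$-module algebra with local units. We do not assume that $A$ has integrals, that $B$ has a coproduct, or that $B$ consists of functionals on $A$. The left hand side of (1) is then a two-sided smash product $R\#A\#B$. Our main result (Theorem 6.2) says:

*The duality (1) holds for all $R$ if and only if $A$ has integrals and $B\cong\hat A\otimes C$, where $C$ is an algebra with trivial action.*

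Sufficiency follows at once from [D-VD-Z]. The new part is necessity, and we prove it assuming only that the two sides of (1) are Morita equivalent for each primitive $R$ with identity. These equivalences need not be related to each other or to the subalgebra $A\#B$.

In section 2 we recall two-sided smash products. In section 3 we show that arbitrary Morita equivalences give rise to bimodule isomorphisms that respect tensor products. In section 4 we use these to construct an integral. Section 5 treats non-degenerate pairings, where a single algebra $R$ suffices. The main theorem is proved in section 6.

We work over $\mathbb C$ and follow the conventions of [D-VD-Z]. The basic references for multiplier Hopf algebras are [VD1] and [VD2]. Throughout, $A$ is a regular multiplier Hopf algebra with coproduct $\Delta$, counit $\epsilon$ and bijective antipode $S$. We write $V'$ for the dual of a vector space, $\iota$ for the identity map, $L_a$ for left multiplication by $a$, and $M(P)$ for the multiplier algebra of $P$. The rank one operator $y\mapsto\omega(y)x$ is denoted by $x\diamond\omega$. The Sweedler notation is used with the usual covering rules.

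An algebra has *local units* if for every finite subset there is an element $e$ with $ex=xe=x$ on that subset. It is enough to have left and right units $e$ and $f$ separately, since $e+f-fe$ is then two-sided. The algebra $A$ has local units [D-VD-Z, Proposition 2.2].

A left $A$-module $V$ is *unital* if $AV=V$. Unital modules over an algebra with local units extend to its multiplier algebra. Tensor products of unital $A$-modules carry the diagonal action and are again unital. A *module algebra* is unital as a module and has a non-degenerate product. A homomorphism $P\to M(Q)$ is *unital* if $PQ=Q=QP$.

## 2. Two-sided Smash Products

From now on, $B\neq0$ is a right $A$-module algebra with local units. So $(bb')\triangleleft a=\sum(b\triangleleft a_{(1)})(b'\triangleleft a_{(2)})$. The following construction goes back to [H-N]. For multiplier Hopf algebras see [VD-W].

**2.1 Definition** For a left $A$-module algebra $R$, the algebra $R\#A\#B$ is the space $R\otimes A\otimes B$ with the associative product
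$$(x\otimes a\otimes b)(x'\otimes a'\otimes b')=\sum x(a_{(1)}x')\otimes a_{(2)}a'_{(1)}\otimes(b\triangleleft a'_{(2)})b'.$$
We write $E(R)=R\#A\#B$ and $H=E(\mathbb C)=A\#B$.

Here $x'$ covers $a_{(1)}$ and $b$ covers $a'_{(2)}$. If $(A,B)$ is a dual pair and $b\triangleleft a=\sum\langle a,b_{(1)}\rangle b_{(2)}$, this is the bismash product $(R\#A)\#B$ of [D-VD-Z, section 7].

The algebras $R$, $A$ and $B$ act as multipliers on $E(R)$, and $x\otimes a\otimes b=xab$. The commutation rules are
$$ax=\sum(a_{(1)}x)a_{(2)},\qquad ba=\sum a_{(1)}(b\triangleleft a_{(2)}),\qquad bx=xb,$$
where the left hand sides are products of multipliers. The twist maps in these rules are bijective, so each of the three factors can be moved to either end. It follows that $E(R)$ has local units whenever $R$ has: take products of local units of the three factors. In particular, $H$ has local units.

We also need the construction for a unital left $A$-module $V$. Put $E(V)=V\otimes H$. For $k=ab\in H$ and $v\in V$ write
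$$kv=\sum a_{(1)}v\otimes a_{(2)}b\in E(V).$$
Then $E(V)$ is a unital $H$-bimodule, with
$$(v\otimes h)h'=v\otimes hh',\qquad k\cdot(v\otimes h)=(kv)h.$$
If $V$ is a submodule of a module algebra $T$ with identity, this is the bimodule structure coming from $H\subseteq E(T)$. When we write $V\otimes H$ instead of $E(V)$, we mean that $H$ acts on the second factor only.

For the left regular module $A$ we will use the bijection $W$ of $A\otimes A$ given by
$$W(v\otimes c)=\sum c_{(1)}v\otimes c_{(2)},\qquad W^{-1}(v\otimes c)=\sum S^{-1}(c_{(1)})v\otimes c_{(2)}.$$

Finally we recall what is known when $A$ has a left integral, that is, a non-zero $\varphi\in A'$ with $(\iota\otimes\varphi)\Delta(a)=\varphi(a)1$. By [VD2], the space $\hat A=\{\varphi(\,\cdot\,a)\mid a\in A\}$ is a regular multiplier Hopf algebra with integrals, and its dual is $A$. One obtains the same space from a right integral. It separates the points of $A$ and is stable under composition with $S^{\pm1}$. It is a left and a right $A$-module algebra for $a\triangleright\omega=\omega(\,\cdot\,a)$ and $\omega\triangleleft a=\omega(a\,\cdot\,)$.

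Put $\lambda(\omega)c=\sum c_{(1)}\omega(c_{(2)})$. Let $A\diamond\hat A$ be the span of the operators $a\diamond\omega$ on $A$, with $a\in A$ and $\omega\in\hat A$.

**2.2 Theorem** ([D-VD-Z, 6.2, 6.6 and 7.6]) Assume that $A$ has integrals.

i) The map $a\#\omega\mapsto L_a\lambda(\omega)$ is an isomorphism of $A\#\hat A$ onto $A\diamond\hat A$.

ii) $R\#A\#\hat A\cong R\otimes(A\diamond\hat A)$ for every left $A$-module algebra $R$.

## 3. Morita Equivalence

A *Morita equivalence* between algebras $P$ and $Q$ with local units is an algebra of matrices $\begin{pmatrix}P&X\\Y&Q\end{pmatrix}$ in which $X$ and $Y$ are unital bimodules, $XY=P$ and $YX=Q$ (see [G-S]). Isomorphic algebras are Morita equivalent.

The maps $I\mapsto YIX$ and $I'\mapsto XI'Y$ are inverse bijections between the ideals of $P$ and those of $Q$. They preserve inclusions and products, and hence sums, intersections and left annihilators. We write $I\leftrightarrow I'$ for corresponding ideals. In that case $X/IX$ and $Y/YI$ give a Morita equivalence between $P/I$ and $Q/I'$, with the induced correspondence of ideals.

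Let $\kappa$ be an infinite cardinal. Call $P$ *$\kappa$-small* if $\dim pPp'<\kappa$ for all $p,p'\in P$. This property is Morita invariant. Indeed, take $q=\sum\eta_i\xi_i$ and $q'=\sum\eta'_j\xi'_j$ in $Q=YX$, and choose $e\in P$ with $e\xi_i=\xi_i$ and $\eta'_je=\eta'_j$. Then $qQq'\subseteq\sum\eta_i(ePe)\xi'_j$.

**3.1 Definition** We say that $(A,B)$ has *property (D)* if $E(R)$ and $R\otimes H$ are Morita equivalent for every left $A$-module algebra $R$ that is primitive and has an identity.

We first want equivalences that respect prescribed ideals. For this we label the ideals with matrix algebras of different infinite sizes.

Let $P$ and $P_\alpha$ be algebras with local units, where $\alpha$ runs through a non-empty well-ordered set. Suppose that we have unital homomorphisms $P\to M(P_\alpha)$ with kernels $I_\alpha$. Let $Q$, $Q_\alpha$, $I'_\alpha$ be a second such system with the same index set. Let $d$ be an infinite upper bound for the dimensions of all these algebras, and choose cardinals recursively so that
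$$\kappa_\alpha>d+\sum_{\beta<\alpha}\kappa_\beta.$$
Write $M_\kappa$ for $\kappa\times\kappa$ matrices with finitely many non-zero entries, and put
$$\tilde P=P\oplus\bigoplus_\alpha J_\alpha,\qquad J_\alpha=M_{\kappa_\alpha}(P_\alpha).$$
Here $P$ multiplies matrices entrywise, and $J_\alpha J_\beta=0$ for $\alpha\ne\beta$. This algebra has local units, which can be chosen in $P$. Define $\tilde Q$ in the same way.

**3.2 Lemma** Every Morita equivalence between $\tilde P$ and $\tilde Q$ induces one between $P$ and $Q$ such that $I_\alpha\leftrightarrow I'_\alpha$ for all $\alpha$.

**Proof:** Put $J_{\geq\alpha}=\bigoplus_{\beta\geq\alpha}J_\beta$. We claim that this is the smallest ideal of $\tilde P$ with a $\kappa_\alpha$-small quotient. The quotient by $J_{\geq\alpha}$ has dimension less than $\kappa_\alpha$, so it is $\kappa_\alpha$-small.

Conversely, let $\tilde P/I$ be $\kappa_\alpha$-small and let $\beta\geq\alpha$. As $P_\beta$ has local units, $I\cap J_\beta=M_{\kappa_\beta}(N)$ for an ideal $N$ of $P_\beta$. Suppose that $y\in P_\beta\setminus N$, and choose $e\in P$ with $eye=y$. The $\kappa_\beta$ matrices with a single non-zero entry $y$, placed on the diagonal, lie in $e\tilde Pe$ and are linearly independent modulo $I$. This is impossible. Hence $J_\beta\subseteq I$, and the claim follows.

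Let $J=\sum_\alpha J_{\geq\alpha}$, and write $\operatorname{ann}$ for the left annihilator in $\tilde P$. Then
$$J_\alpha=J_{\geq\alpha}\cap\operatorname{ann}\Big(\sum_{\beta>\alpha}J_{\geq\beta}\Big),\qquad J+\operatorname{ann}(J_\alpha)=I_\alpha\oplus J.$$
The first formula holds because each $J_\beta$ has local units. For the second, let $p+\sum j_\beta$ annihilate $J_\alpha$. Multiplying by matrices with a single diagonal entry, outside the rows and columns of $j_\alpha$, we get $pP_\alpha=0$. So $p\in I_\alpha$. The other inclusion is clear.

We have described $J$ and $I_\alpha\oplus J$ in Morita invariant terms. They therefore correspond to the analogous ideals of $\tilde Q$. Now pass to the quotient by $J$. ∎

**3.3 Proposition** Assume (D), and let $T$ be any left $A$-module algebra with identity. Then there is a Morita equivalence between $E(T)$ and $T\otimes H$ such that $E(I)\leftrightarrow I\otimes H$ for every $A$-stable ideal $I$ of $T$.

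**Proof:** We first show that $E(T)$ and $T\otimes H$ are Morita equivalent. Let $T^\circ$ be the space of functionals $y\mapsto\theta(ay)$ with $\theta\in T'$ and $a\in A$. It separates the points of $T$. So the span $F$ of the operators $x\diamond\theta$, with $x\in T$ and $\theta\in T^\circ$, has local units and acts irreducibly on $T$. The formula $\theta(a(xy))=\sum\theta((a_{(1)}x)(a_{(2)}y))$ shows that $T^\circ$ is stable under composition with $L_x$. Hence $L_xF+FL_x\subseteq F$.

Let $A$ act on linear maps $u:T\to T$ by $(au)(y)=\sum a_{(1)}u(S(a_{(2)})y)$, as in [D-VD-Z, Example 4.6]. Then
$$aL_x=L_{ax},\qquad a(x\diamond\theta)=\sum a_{(1)}x\diamond\theta(S(a_{(2)})\,\cdot\,).$$
So $F$ is a tensor product of unital modules, and $R=T\oplus M_\kappa(F)$ is a module algebra with identity. For infinite $\kappa$ it acts faithfully and irreducibly on the direct sum of $\kappa$ copies of $T$. Thus (D) applies to $R$. We have
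$$E(R)=E(T)\oplus M_\kappa(E(F)),\qquad R\otimes H=(T\otimes H)\oplus M_\kappa(F\otimes H).$$
For large $\kappa$, Lemma 3.2 with a single index shows that $E(T)$ and $T\otimes H$ are Morita equivalent.

This holds for every module algebra with identity. Well-order the stable ideals $N_\alpha$ of $T$, and apply it to
$$T\oplus\bigoplus_\alpha M_{\kappa_\alpha}(T/N_\alpha),$$
with the entrywise action. Here we choose the cardinals as required for the systems $P=E(T)$, $P_\alpha=E(T/N_\alpha)$ and $Q=T\otimes H$, $Q_\alpha=(T/N_\alpha)\otimes H$. The kernels are $E(N_\alpha)$ and $N_\alpha\otimes H$, so Lemma 3.2 gives the result. ∎

For graded algebras, an equivalence of this kind produces an isomorphism.

**3.4 Lemma** Let $T=\bigoplus_{n\geq0}T_n$ be a graded module algebra in which every $T_n$ is a submodule and $T_0=\mathbb C1$. Suppose that we have a Morita equivalence between $E(T)$ and $T\otimes H$ with $E(T_{\geq n})\leftrightarrow T_{\geq n}\otimes H$ for all $n$. Then there is an isomorphism of graded algebras
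$$\Psi:T\otimes H\to E(T)$$
which is the identity on $H$. It satisfies $\Psi(V\otimes H)=E(V)$ for every submodule $V\subseteq T_n$ such that $E(V+T_{>n})\leftrightarrow(V+T_{>n})\otimes H$.

**Proof:** Put $P=E(T)$ and $Q=T\otimes H$. Let $P^{(n)}$ and $Q^{(n)}$ be the ideals of elements of degree at least $n$. Through $T\otimes1\subseteq M(Q)$, the algebra $T$ acts on $X$ from the right and on $Y$ from the left. For $s=\sum\xi_i\otimes\eta_i\in X\otimes Y$ and $x\in T_n$, put
$$s[x]=\sum\xi_ix\eta_i\in XQ^{(n)}Y=P^{(n)}.$$
We have $xq\equiv qx$ modulo $Q^{(n+1)}$ for all $q\in Q$. Applying this to elements of $YX$, we get for $y\in T_m$
$$s[x]\,s'[y]\equiv s[1]\,s'[xy]\pmod{P^{(n+m+1)}}.\tag{2}$$
Take $y=1$ and choose $s'$ so that $s'[1]$ is a local unit for $s[x]$. We see that $s[1]\in P^{(1)}$ implies $s[x]\in P^{(n+1)}$.

We can therefore define $\Psi(x\otimes h)$ as the component of degree $n$ of $s[x]$, for any $s$ with $s[1]\equiv h$ modulo $P^{(1)}$. This gives a linear map which is the identity on $H$. It is multiplicative by (2), because $s[1]s'[xy]=s''[xy]$ for $s''=(s[1]\otimes1)s'$, and $s''[1]=s[1]s'[1]$.

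For $V$ as in the statement, we have $XVY+P^{(n+1)}=E(V)+P^{(n+1)}$. This says that $\Psi(V\otimes H)=E(V)$. Taking $V=T_n$, we find that $\Psi$ is surjective.

Finally, suppose that $\sum s_j[x_j]\in P^{(n+1)}$ with linearly independent $x_j\in T_n$. For $\eta\in Y$ and $\xi\in X$,
$$\sum x_j\,(\eta\,s_j[1]\,\xi)\equiv\sum\eta\,s_j[x_j]\,\xi\equiv0\pmod{Q^{(n+1)}}.$$
Hence $Ys_j[1]X\subseteq Q^{(1)}$, and so $s_j[1]\in Ps_j[1]P\subseteq P^{(1)}$ for each $j$. Thus $\Psi$ is injective. ∎

For a linear map $\Psi$ on the space $V\otimes H$, put $\Psi^{(2)}=\Psi_{23}\Psi_{13}$ on $V\otimes V\otimes H$. Explicitly, if $\Psi(v\otimes h)=\sum v_i\otimes h_i$, then
$$\Psi^{(2)}(v\otimes w\otimes h)=\sum v_i\otimes\Psi(w\otimes h_i).$$
The next result is the only consequence of (D) that we will use.

**3.5 Proposition** Assume (D), and let $V$ be a unital left $A$-module. There is an isomorphism of $H$-bimodules $\Psi:V\otimes H\to E(V)$ such that
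$$\Psi^{(2)}(f\otimes\iota)=(f\otimes\iota)\Psi,\qquad\Psi(m\otimes\iota)=(m\otimes\iota)\Psi^{(2)}$$
for all $A$-module maps $f:V\to V\otimes V$ and $m:V\otimes V\to V$.

**Proof:** Let $T$ be the tensor algebra of $V\oplus\mathbb Ct$, where $at=\epsilon(a)t$. For every submodule $U\subseteq T_n$, the space $U+T_{>n}$ is a stable ideal. So 3.3 and 3.4 give a graded isomorphism $\Psi:T\otimes H\to E(T)$ with $\Psi(U\otimes H)=E(U)$ for all such $U$. It is the identity on $H$, and hence a bimodule map.

In particular $\Psi(t\otimes h)=t\otimes\gamma(h)$ for a bimodule automorphism $\gamma$ of $H$. The map $x\otimes h\mapsto x\otimes\gamma^{-n}(h)$, for $x\in T_n$, is an algebra automorphism of $T\otimes H$. After composing with it, we may assume that $\gamma=\iota$.

Let $v,w\in V$ and $\Psi(v\otimes h)=\sum v_i\otimes h_i$. Then
$$\Psi(v\otimes w\otimes hh')=\Psi(v\otimes h)\Psi(w\otimes h')=\sum v_i\otimes\Psi(w\otimes h_ih')=\Psi^{(2)}(v\otimes w\otimes hh').$$
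In the same way $\Psi(t\otimes v\otimes hh')=t\otimes\Psi(v\otimes hh')$. Now the graphs
$$\{t\otimes v+f(v)\mid v\in V\},\qquad\{z+t\otimes m(z)\mid z\in V\otimes V\}$$
are submodules of $T_2$. The fact that $\Psi$ preserves their tensor products with $H$ gives the two formulas. ∎

## 4. Integrals

We begin with a cancellation rule. The technique is that of [D-VD-Z, Lemma 5.6].

**4.1 Lemma** Let $w_1,\dots,w_n\in A$ and $f_1,\dots,f_n\in A'$. If $\sum_k\sum f_k(qw_{k(1)})w_{k(2)}=0$ for all $q\in A$, then $\sum f_k\otimes w_k=0$.

**Proof:** Apply $\Delta$, then $S^{-1}\otimes\iota$, and multiply by elements $u,r\in A$. We find that
$$\sum f_k(\,\cdot\,w_{k(1)})\otimes uS^{-1}(w_{k(2)})\otimes w_{k(3)}r=0.$$
This is a finite sum in $A'\otimes A\otimes A$, because two legs are covered. Evaluating the first factor on the second gives $\sum f_k(u)w_kr=0$ for all $u$ and $r$. ∎

Let $\mathcal F$ be the space of all $g\in A'$ such that the operator
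$$N_{p,g}:c\mapsto\sum pc_{(1)}\,g(c_{(2)})$$
has finite rank for every $p\in A$. For a Hopf algebra, $\mathcal F$ is the rational part of $A'$, and the next result is due to Sweedler [S]. Our proof adapts the trace formulas for integrals known in finite dimensions, see [R] and [VD3].

**4.2 Lemma** If $\mathcal F\neq0$, then $A$ has a left integral.

**Proof:** Fix $g\in\mathcal F$. The operators $G_a(c)=\sum aS^2(c_{(1)})g(c_{(2)})$ have finite rank. Put $\varphi_g(a)=\operatorname{Tr}G_a$.

We show that $\varphi_g$ is left invariant. Take $a,q\in A$ and write $G_a=\sum_kw_k\diamond g_k$. For all $c\in A$,
$$\sum qa_{(1)}\otimes G_{a_{(2)}}(c)=\sum_k\sum qw_{k(1)}S(c_{(1)})\,g_k(c_{(2)})\otimes w_{k(2)}.\tag{3}$$
To see this, multiply the right hand side from the right by $r\otimes s$, with $r,s\in A$. We get
$$\begin{aligned}\sum(q\otimes1)\Delta(G_a(c_{(2)}))(S(c_{(1)})r\otimes s)&=\sum qa_{(1)}S^2(c_{(2)})S(c_{(1)})r\otimes a_{(2)}S^2(c_{(3)})s\;g(c_{(4)})\\&=\sum qa_{(1)}r\otimes a_{(2)}S^2(c_{(1)})s\;g(c_{(2)}),\end{aligned}$$
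which is the left hand side multiplied by $r\otimes s$.

As functions of $c$, both sides of (3) belong to the subspace $\operatorname{End}(A)\otimes A$ of $\operatorname{Hom}(A,A\otimes A)$. Apply the evaluation map $\operatorname{End}(A)\otimes A\to A$. The result is
$$\sum qa_{(1)}\varphi_g(a_{(2)})=\sum_k\sum qw_{k(1)}S(w_{k(2)})g_k(w_{k(3)})=q\sum_kg_k(w_k)=\varphi_g(a)q.$$
So $\varphi_g$ is left invariant.

It remains to show that these functionals do not all vanish. First observe that $g'=\theta\circ N_{p,g}$ belongs to $\mathcal F$ whenever $g\in\mathcal F$, $p\in A$ and $\theta\in A'$. Indeed, writing $q\otimes p=\sum(q_i\otimes1)\Delta(p_i)$, we have
$$N_{q,g'}(c)=\sum_i(\iota\otimes\theta)\big((q_i\otimes1)\Delta(N_{p_i,g}(c))\big).$$

Now suppose that $\varphi_g=0$ for all $g\in\mathcal F$. Take $g\in\mathcal F$ and $p\in A$, and write $N_{p,g}=\sum u_k\diamond f_k$. Given $q\in A$ and $\theta\in A'$, write $(q\otimes1)\Delta(p)=\sum a_l\otimes p_l$ and put $g'_l=\theta\circ N_{p_l,g}$. Then
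$$S^2\Big((\iota\otimes\theta)\big((q\otimes1)\Delta(N_{p,g}(c))\big)\Big)=\sum_l\sum S^2(a_l)S^2(c_{(1)})g'_l(c_{(2)}).$$
Taking traces, we obtain
$$\sum_k\sum f_k(S^2(qu_{k(1)}))\,\theta(u_{k(2)})=\sum_l\varphi_{g'_l}(S^2(a_l))=0.$$
This holds for all $q$ and $\theta$. Lemma 4.1, applied to the functionals $f_k\circ S^2$, gives $N_{p,g}=0$. Since $\epsilon\circ N_{p,g}=\epsilon(p)g$ and $p$ is arbitrary, $g=0$. So $\mathcal F=0$, a contradiction. ∎

In the next proof, the map $j$ is a covered form of the projection onto coinvariants in the fundamental theorem of Hopf modules [L-S].

**4.3 Proposition** If $(A,B)$ has property (D), then $A$ has integrals.

**Proof:** Apply Proposition 3.5 to the left regular module $V=A$. Fix $h\in H$ and define a linear map $j:A\to H$ by
$$j(S(v))=\sum S(v_i)h_i\qquad\text{where}\quad\Psi(v\otimes h)=\sum v_i\otimes h_i.$$
As $\Psi$ is surjective and $AH=H\neq0$, we can choose $h$ so that $j\neq0$.

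We claim that
$$\Psi(\iota\otimes j)=(\iota\otimes j)W.\tag{4}$$
Define $\Theta:A\otimes A\otimes H\to E(A)$ by
$$\Theta(x\otimes y\otimes k)=S(x)\cdot(y\otimes k)=\sum S(x_{(2)})y\otimes S(x_{(1)})k.$$
The map $\Psi$ is left $H$-linear, and hence left $A$-linear. Therefore
$$\Psi(w\otimes j(S(v)))=\sum S(v_i)\cdot\Psi(w\otimes h_i)=\Theta\Psi^{(2)}(v\otimes w\otimes h).$$
For $d\in A$ consider the module map $f_d(a)=\Delta(a)(1\otimes d)$. The antipode property gives $\Theta(f_d(a)\otimes k)=d\otimes S(a)k$. So by Proposition 3.5,
$$\Theta\Psi^{(2)}(f_d(a)\otimes h)=\Theta(f_d\otimes\iota)\Psi(a\otimes h)=d\otimes j(S(a)).$$
Now $v\otimes w$ is the finite sum $\sum f_{S(v_{(2)})w}(v_{(1)})$. It follows that
$$\Psi(w\otimes j(S(v)))=\sum S(v_{(2)})w\otimes j(S(v_{(1)})),$$
and this is (4).

Let $k\in H$ and $v,c\in A$. We use (4), and then the left and the right $H$-linearity of $\Psi^{-1}$:
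$$\begin{aligned}\sum S^{-1}(c_{(1)})v\otimes kj(c_{(2)})&=(1\otimes k)\Psi^{-1}(v\otimes j(c))\\&=\Psi^{-1}\big((kv)j(c)\big)=\Psi^{-1}(kv)\,(1\otimes j(c)).\end{aligned}$$
The tensor $\Psi^{-1}(kv)$ does not depend on $c$. So the left hand side lies in $U\otimes H$ for a finite-dimensional space $U$ that depends only on $k$ and $v$.

Since $j\ne0$ and $H$ has local units, there are $k\in H$ and $\theta\in H'$ such that the functional $g(c)=\theta(kj(c))$ is non-zero. Applying $S\otimes\theta$ to the last formula shows that $N_{S(v),g}$ has finite rank for every $v$. So $g\in\mathcal F$, and Lemma 4.2 applies. ∎

## 5. The Case of a Dual Pair

The algebras used in section 3 can have very large dimension. For dual pairs they are not needed. In this section, $(A,B)$ is a non-degenerate pairing of regular multiplier Hopf algebras, as in [D-VD] and [D-VD-Z, section 6]. We regard $B$ as a subspace of $A'$. The algebra $H$ acts faithfully on $A$, with $ab$ acting as $L_a\lambda(b)=N_{a,b}$ [D-VD-Z, Proposition 6.2]. The following density property is familiar for Hopf algebras.

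**5.1 Lemma** The $H$-module $A$ is simple, and its endomorphisms are scalars.

**Proof:** Let $w_1,\dots,w_n\in A$ be linearly independent. Suppose that $\sum f_k(hw_k)=0$ for all $h\in H$. As $B$ separates the points of $A$, Lemma 4.1 applies and all $f_k$ vanish. So $(hw_1,\dots,hw_n)$ takes every value in $A^n$. The case $n=1$ gives simplicity. The case $n=2$ shows that an endomorphism maps each vector to a multiple of itself, so it is a scalar. ∎

**5.2 Theorem** Let $(A,B)$ be a dual pair. Let $T=\mathbb C1\oplus V$, where $V=A$ is the left regular module and $V^2=0$. If $(T\#A)\#B$ and $T\otimes(A\#B)$ are Morita equivalent, then $A$ has integrals and $B=\hat A$.

**Proof:** By Lemma 5.1, $H$ is primitive. So $E(V)$ and $V\otimes H$ are the largest ideals of square zero in $E(T)$ and $T\otimes H$, and they must correspond. Lemma 3.4 gives a bimodule isomorphism $\Phi:E(A)\to A\otimes H$.

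Tensor $\Phi$ over $H$ with the module $A$. As $H\otimes_HA=A$, we obtain a bijection $\bar\Phi$ of $A\otimes A$ with $\bar\Phi(yc)=\Phi(y)c$. Here $y\in E(A)$ and $\Phi(y)$ act on $c\in A$ through their second factor. The map $\bar\Phi$ carries the action $k\cdot(v\otimes c)=(kv)c$ to the action of $H$ on the second factor. On the other hand, for $k=ab$,
$$W(v\otimes kc)=\sum a_{(1)}c_{(1)}v\otimes a_{(2)}c_{(2)}\langle c_{(3)},b\rangle=k\cdot W(v\otimes c).$$
So $\bar\Phi W$ commutes with $1\otimes H$. By Lemma 5.1 it equals $\tau\otimes\iota$ for a linear bijection $\tau$ of $A$. Hence
$$\Phi(kv)c=(1\otimes k)\bar\Phi(v\otimes c)=\sum\tau(S^{-1}(c_{(1)})v)\otimes kc_{(2)}.$$
The first factor of the left hand side stays in a finite-dimensional space as $c$ varies. Take $k=ab$ with $\epsilon(a)=1$ and apply $S\tau^{-1}\otimes\epsilon$. We see that $N_{S(v),b}$ has finite rank. Thus $B\subseteq\mathcal F$, and $A$ has integrals by Lemma 4.2.

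For $\omega\in A'$ and $b\in B$, write $\omega b=\omega\circ\lambda(b)$ for the convolution product. If $\psi$ is a right integral and $u\in A$, then $\sum\psi(c_{(1)}u)c_{(2)}=\sum\psi(cu_{(1)})S(u_{(2)})$. Pairing with $b$, which covers $u_{(2)}$, shows that $\hat AB\subseteq\hat A$.

Let $b\in B$, and take $p\in A$ with $\epsilon(p)=1$. Choose $\omega\in\hat A$ equal to $\epsilon$ on the finite-dimensional range of $N_{p,b}$. Then $b=\epsilon\circ N_{p,b}=(\omega\triangleleft p)b\in\hat A$. So $B\subseteq\hat A$.

Next let $\omega\in\hat A$ be arbitrary, and take $e\in A$ with $\omega\triangleleft e=\omega$. Choose $b'\in B$ equal to $\omega$ on the range of $N_{e,b}$. Then $\omega b=(b'\triangleleft e)b\in B$. So $B$ is a non-zero left ideal of $\hat A$, stable under the left action of $A$. By Theorem 2.2 i), applied to $\hat A$, it is stable under all of $\hat A\diamond A$. Hence $B=\hat A$. ∎

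Thus, for every dual pair other than $(A,\hat A)$, the duality fails for this one algebra $T$, even up to Morita equivalence. Some restriction on the action, as in [D-VD-Z, Theorem 7.8], is unavoidable for each such pair.

## 6. Duality

We return to a general module algebra $B$. Property (D) provides integrals, so $\hat A$ exists. It remains to find $\hat A$ as a tensor factor of $B$.

**6.1 Proposition** If $(A,B)$ has property (D), there is an algebra $C$ such that $B\cong\hat A\otimes C$ as right $A$-module algebras, where $(\omega\otimes z)\triangleleft a=(\omega\triangleleft a)\otimes z$.

**Proof:** We proceed in three steps.

*Step 1: a copy of $K=A\diamond\hat A$ in $M(H)$.* Apply Proposition 3.5 to the left module algebra $V=\hat A$, with $m$ its multiplication. Then $\Psi:\hat A\otimes H\to E(\hat A)$ is an isomorphism of algebras and of $H$-bimodules. Let $\hat\epsilon$ be the counit of $\hat A$. The map $(\hat\epsilon\otimes\iota)\Psi^{-1}:E(\hat A)\to H$ is a surjective homomorphism, so it extends to the multiplier algebras. Since it is a bimodule map, the extension is the identity on $A$ and on $B$. Call its restriction to $\hat A$ by the name $\pi$. We get a unital homomorphism
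$$\hat A\#A\to M(H),\qquad\omega\#a\mapsto\pi(\omega)a,$$
and $\pi(\hat A)$ commutes with $B$.

Define operators on $A$ by $\rho(\omega)c=\sum\omega(S^{-1}(c_{(1)}))c_{(2)}$. Then $\rho$ is a representation of $\hat A$ that commutes with $\lambda$. Moreover
$$\sum\rho(a_{(1)}\triangleright\omega)(a_{(2)}c)=\sum\omega\big(S^{-1}(c_{(1)})S^{-1}(a_{(2)})a_{(1)}\big)a_{(3)}c_{(2)}=a\,\rho(\omega)c.$$
So $\omega\#a\mapsto\rho(\omega)L_a$ is a representation of $\hat A\#A$. Theorem 2.2 i), applied to $A$ with the opposite coproduct, says that $a\otimes\omega\mapsto L_a\rho(\omega)$ is a bijection of $A\otimes\hat A$ onto $K$. Since the twist map is bijective, the representation identifies $\hat A\#A$ with $K$.

We now have a unital homomorphism $K\to M(H)$. Its extension to $M(K)$ sends $L_a$ to $a$ and $\rho(\omega)$ to $\pi(\omega)$.

*Step 2: splitting off $K$.* This is the usual argument with matrix units. Choose $u\in A$ and $\nu\in\hat A$ with $\nu(u)=1$. Put $p=u\diamond\nu$ and $C=pHp$. Define
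$$K\otimes C\to H,\qquad(a\diamond\omega)\otimes z\mapsto(a\diamond\nu)\,z\,(u\diamond\omega).$$
This is a homomorphism because $(u\diamond\omega)(a\diamond\nu)=\omega(a)p$. It is surjective because $H=KHK$ and $a\diamond\omega=(a\diamond\nu)(u\diamond\omega)$. Multiplying the displayed image by $u\diamond\omega'$ on the left and by $a'\diamond\nu$ on the right gives $\omega'(a)\omega(a')z$. This proves injectivity.

Identify $H$ with $K\otimes C$. As $H$ is idempotent and non-degenerate, so is $C$. Therefore $A\otimes C$ is a faithful unital $H$-module, and hence a faithful $M(H)$-module. On this module, $a$ acts as $L_a\otimes\iota$ and $\pi(\omega)$ acts as $\rho(\omega)\otimes\iota$.

*Step 3: identification of $B$.* Let $\Lambda$ be the faithful representation of $\hat A\otimes C$ on $A\otimes C$ given by $\Lambda(\omega\otimes z)=\lambda(\omega)\otimes L_z$. By Theorem 2.2 i), the map
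$$A\otimes\hat A\otimes C\to H,\qquad a\otimes y\mapsto a\Lambda(y)\tag{5}$$
is bijective.

Take $b\in B$, and $a\in A$ with $\epsilon(a)=1$. Write $ab=\sum a_i\Lambda(y_i)$ and put $y=\sum\epsilon(a_i)y_i$. As $\epsilon$ is multiplicative, the operator $Z=b-\Lambda(y)$ on $A\otimes C$ satisfies $(\epsilon\otimes\iota)Z=0$. It also commutes with $\rho(\hat A)\otimes\iota$. Hence, for all $\omega\in\hat A$,
$$(\omega S^{-1}\otimes\iota)Z=(\epsilon\otimes\iota)(\rho(\omega)\otimes\iota)Z=(\epsilon\otimes\iota)Z(\rho(\omega)\otimes\iota)=0.$$
It follows that $Z=0$. So there is a homomorphism $\sigma:B\to\hat A\otimes C$ with $b=\Lambda(\sigma(b))$ for all $b$.

The composite of $\iota\otimes\sigma$ with (5) is the bijection $A\otimes B\to H$. Therefore $\sigma$ is bijective.

Finally, compute $ba$ with the commutation rules in $A\#B$ and in $A\#\hat A$. Using (5) again, we get
$$\sum a_{(1)}\otimes\sigma(b\triangleleft a_{(2)})=\sum a_{(1)}\otimes\big(\sigma(b)\triangleleft a_{(2)}\big).$$
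Applying $\epsilon$ to the first factor shows that $\sigma$ is a module map. ∎

We arrive at the main result.

**6.2 Theorem** Let $A$ be a regular multiplier Hopf algebra, and let $B$ be a non-zero right $A$-module algebra with local units. The following are equivalent.

i) $R\#A\#B\cong R\otimes(A\#B)$ for every left $A$-module algebra $R$.

ii) $R\#A\#B$ and $R\otimes(A\#B)$ are Morita equivalent for every primitive left $A$-module algebra $R$ with identity.

iii) $A$ has integrals, and $B\cong\hat A\otimes C$ as right $A$-module algebras for some algebra $C$ with trivial action.

In this case $R\#A\#B\cong R\otimes(A\diamond\hat A)\otimes C$ for all $R$. If $(A,B)$ is a dual pair, the conditions hold if and only if $A$ has integrals and $B=\hat A$.

**Proof:** Clearly i) implies ii). Condition ii) is property (D), and it implies iii) by Propositions 4.3 and 6.1. If iii) holds, Definition 2.1 and Theorem 2.2 give
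$$R\#A\#B\cong(R\#A\#\hat A)\otimes C\cong R\otimes(A\diamond\hat A)\otimes C.$$
The case $R=\mathbb C$ identifies the last two factors with $A\#B$, so i) holds. The statement on dual pairs follows from Theorems 2.2 and 5.2. ∎

Nothing is gained by allowing another algebra in place of $A\#B$ in i). If $R\#A\#B\cong R\otimes D$ for all $R$ and a fixed $D$, the case $R=\mathbb C$ gives $D\cong A\#B$.

For Hopf algebras, the theorem shows that the classical finite-dimensional duality is essentially the only one with algebras that have an identity.

**6.3 Corollary** Let $A$ be a Hopf algebra with bijective antipode, and let $B\neq0$ have an identity. Then $R\#A\#B\cong R\otimes(A\#B)$ for all $R$ if and only if $A$ is finite-dimensional and $B\cong A'\otimes C$ for an algebra $C$ with trivial action.

**Proof:** If the duality holds, $(A\diamond\hat A)\otimes C\cong A\#B$ has an identity. This identity maps $A\otimes C$ into $U\otimes C$ for a finite-dimensional space $U$. So $A=U$, and then $\hat A=A'$. Conversely, a finite-dimensional Hopf algebra has integrals [L-S], and Theorem 6.2 applies. ∎

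**6.4 Examples** i) Let $G$ be a subgroup of a group $\Gamma$. Pair $A=\mathbb CG$ with $B=K(\Gamma)$ by evaluation. The pairing is degenerate if $G\neq\Gamma$. A choice of coset representatives gives $B\cong K(G)\otimes K(G\backslash\Gamma)$, so the duality holds for all actions. Thus a non-trivial factor $C$ already occurs for pairings.

ii) Let $G=\{1,g\}$ and $A=\mathbb CG$. Let $B=\mathbb C[z,z^{-1}]$ with $z$ group-like, and put $\langle g,z^n\rangle=(-1)^n$. As in i), the pairing maps $B$ onto $\hat A$. But $B$ has no zero divisors, whereas $\hat A\otimes C=C\oplus C$ has. So the duality fails, even up to Morita equivalence, for some action of $G$ on a primitive algebra.

iii) Let $A=\mathbb C[x]$ with $\Delta(x)=x\otimes1+1\otimes x$, so that module algebras are algebras with a derivation. If $\varphi$ is left invariant, the coefficient of $x$ in $(\iota\otimes\varphi)\Delta(x^{n+1})$ gives $\varphi(x^n)=0$ for all $n$. So $A$ has no integrals, and no non-zero $B$ with local units gives a duality for all derivations.

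We do not know whether "primitive" can be replaced by "simple" in Theorem 6.2 ii).
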